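\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

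\title[Criteria for $\Pi$-projectivity and the hierarchy of embeddings]{Criteria for $\Pi$-projectivity and $1|1$-embeddability, and the hierarchy of embeddings into supergrassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give necessary and sufficient conditions for a proper superscheme to embed into a $\Pi$-projective space or into a supergrassmannian $G(1|1,m|n)$.
We also find all inclusions between the classes of superschemes embeddable into supergrassmannians and $\Pi$-grassmannians of given ranks,
and we locate every product of $\Pi$-projective spaces in this hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

An ample line bundle on the bosonization $X_0$ of a proper superscheme $X$ need not extend to $X$, and so $X$ can fail to be projective although $X_0$ is projective.
Supergrassmannians are the standard example (see \cite{PS}), and they are also the standard replacement for projective spaces.
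Following \cite{P}, we call $X$ {\it $a|b$-embeddable} if it embeds into some supergrassmannian $G(a|b,m|n)$ of subspaces of dimension $a|b$.
We call $X$ {\it $\Pi_a$-embeddable} if it embeds into some $\Pi$-grassmannian $G\Pi(a|a,n|n)$ (see \cite[V.6]{Manin}).
For $a=1$ the latter are the $\Pi$-projective spaces $\P^{n-1}_\Pi$, and $X$ is then called {\it $\Pi$-projective}.
This paper is about recognizing these classes and about the relations between them.

The first stages were studied by Polishchuk. He proved in \cite[Thm.\ 4.2]{P} that a $\Pi$-projective $X$ carries an $\A^{0|1}$-torsor $\wt{X}$ with projective total space.
He obtained the converse assuming that $H^0(X,\OO)^+=k$ and that the map $H^1(X,\OO)^-\to H^1(\wt{X},\OO)^-$ is zero. These assumptions force $\dim H^1(X,\OO)^-\le 1$.

Our first result, Theorem \ref{crit-thm}, is a criterion with no such assumptions. Let $o(L)$ be the obstruction to extending a line bundle $L$ from $X_0$ to $X$. Then
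\begin{itemize}
\item $X$ is $\Pi$-projective if and only if $o(L)=\a^2$ for some ample $L$ and some $\a\in H^1(X,\OO)^-$;
\item $X$ has an $\A^{0|1}$-torsor with projective total space if and only if $o(L)=\a\b$ for some ample $L$ and some $\a,\b\in H^1(X,\OO)^-$;
\item $X$ is $1|1$-embeddable if and only if the same equation can be solved with $\a$ and $\b$ twisted by mutually inverse line bundles on $X$.
\end{itemize}
The unconditional converse in Polishchuk's theorem is false: it fails for $\P^2_\Pi\times\P^2_\Pi$.
This product turns out to be $1|1$-embeddable, contrary to \cite[Prop.\ 5.12]{P} (see Remark \ref{correction-rem}).
As applications, we determine all $1|1$-embeddable supergrassmannians and all $\Pi$-projective members of the family of CY supervarieties of dimension $2|2$ considered in \cite{CNR} and \cite{P}.

Next we turn to the higher stages. Changing the parity, adding a constant subspace, and sending $W$ to $W\oplus\Pi W$ give the following implications between embeddability properties:
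\begin{equation}\label{elem-eq}
a|b\Rightarrow b|a,\qquad a|b\Rightarrow (a+1)|b,\qquad \Pi_a\Rightarrow\Pi_{a+1},\qquad \Pi_a\Rightarrow a|a,\qquad a|b\Rightarrow \Pi_{a+b}.
\end{equation}
In addition, $a|0$-embeddability for $a\ge1$ is the same as projectivity. To our knowledge, it was not known whether the hierarchy has infinitely many distinct stages.
We prove that {\it there are no other implications} (see Theorem \ref{hier-thm} and Corollary \ref{hier-cor}).
We also prove that a product of $r$ spaces $\P^{n_s}_\Pi$, with arbitrary $n_s\ge 2$, is $a|b$-embeddable exactly when $r\le 2\min(a,b)$, and is $\Pi_a$-embeddable exactly when $r\le 3a/2$ (see Theorem \ref{prod-thm}).

The lower bounds have to exclude vector bundles of small rank on varieties of large dimension, where no classification is available.
Instead, we extract from the Atiyah class of a bundle a representation of a Lie superalgebra, with coefficients in Hodge cohomology, and play it against the trace identities for matrices.
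For supergrassmannians this works once the ambient superspace exceeds an explicit size. We do not claim that this size is optimal, and we do not determine all the embeddings of the smaller supergrassmannians.

Several ingredients are borrowed. The cohomological description of $\Pi$-symmetric $1|1$-bundles, with the cup square as the obstruction, is due to Manin and Skornyakov (see \cite{VMP}, \cite[Rem.\ 2.11]{P}).
The splitting of a tensor product of two such bundles into $1|1$-bundles, which underlies Corollary \ref{product-cor}, is also in \cite{VMP}.
Jankowski \cite{J} computed the $\Pi$-symmetric $1|1$-bundles on products of $\Pi$-projective spaces, and his result already implies that $\P^2_\Pi\times\P^2_\Pi$ is not $\Pi$-projective.
Lemma \ref{ample-lem} adapts the projectivity criterion of \cite{LPW}, and the passage from a projective fibration to an embedding follows \cite[Sec.\ 4.9]{BHRP}.
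The view of the Atiyah class as a Lie algebra action is due to Kapranov \cite{K}.

\medskip

\noindent
{\it Conventions.} We work over an algebraically closed field $k$ of characteristic zero. Embeddings are closed, and line bundles have rank $1|0$.
We write $\NN\sub\OO_X$ for the ideal generated by odd functions, so that $\OO_{X_0}=\OO_X/\NN$. Superscripts $\pm$ denote even and odd parts.
A $\Pi$-symmetry is an odd endomorphism $p$ with $p^2=1$; the sign of $p^2$ is immaterial since $\sqrt{-1}\in k$.

\section{$\Pi$-projectivity and $1|1$-embeddability}

\subsection{The criteria}

Let $X$ be a proper superscheme. The logarithm identifies $1+\NN^+$ with $\NN^+$. So the extension $1\to 1+\NN^+\to(\OO_X^+)^*\to\OO_{X_0}^*\to 1$ gives a homomorphism
$$o:\Pic(X_0)\to H^2(X,\NN^+),$$
functorial in $X$, whose kernel consists of the line bundles that extend to $X$.
For a line bundle $M$ on $X$ we have the cup product
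$$H^1(X,M)^-\times H^1(X,M^{-1})^-\to H^2(X,\NN^+).$$
For $M=\OO_X$ it is symmetric, because the factors are odd and have degree $1$.

By \cite[Prop.\ 2.12]{P}, an $\A^{0|1}$-fibration $\pi:\wt{X}\to X$ is given by a line bundle $M$ and a class $\a\in H^1(X,M)^-$.
Over an affine covering $(U_i)$ it has fiber coordinates $\theta_i$, which are odd sections of $\pi^*M$, and $\a_{ij}=\theta_j-\theta_i$ represents $\a$.
Torsors correspond to $M=\OO_X$.

\begin{theorem}\label{crit-thm}
Let $X$ be a proper superscheme.

\noindent
(i) $X$ is $\Pi$-projective if and only if $o(L)=\a^2$ for some ample line bundle $L$ on $X_0$ and some $\a\in H^1(X,\OO_X)^-$.

\noindent
(ii) The $\A^{0|1}$-fibration given by $(M,\a)$ has projective total space if and only if $o(L)=\a\b$ for some ample $L$ on $X_0$ and some $\b\in H^1(X,M^{-1})^-$.

\noindent
(iii) $X$ is $1|1$-embeddable if and only if the conditions of (ii) hold for some $(M,\a)$.
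\end{theorem}

Call a sequence $(E_n)_{n\ge1}$ of vector bundles on $X$ {\it ample} if $E_n|_{X_0}\simeq L^n\ot E'$ for a fixed ample line bundle $L$ and a fixed bundle $E'$ of nonzero rank.

\begin{lemma}\label{ample-lem}
If $X$ has an ample sequence of bundles $E_n$ of rank $a|b$, then $X$ is $a|b$-embeddable. If the $E_n$ have $\Pi$-symmetries, then $X$ is $\Pi_a$-embeddable.
\end{lemma}

\begin{proof}
We have $\NN^iE_n/\NN^{i+1}E_n\simeq(\NN^i/\NN^{i+1})\ot L^n\ot E'$. For $n\gg0$ all these sheaves are globally generated and have vanishing $H^1$.
Hence the maps
$$H^0(E_n)\to H^0(E_n|_{X_0}),\qquad H^0(\NN E_n)\to H^0(\NN E_n/\NN^2E_n)$$
are surjective, and $E_n$ is globally generated.

We claim that for $n\gg 0$ the map $H^0(E_n)\to H^0(E_n|_Z)$ is surjective for every closed subsuperscheme $Z$ with $\dim_k\OO(Z)=2$.
If $Z\sub X_0$, this holds because $L^n\ot E'$ is the product of a very ample line bundle and a globally generated bundle.
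Otherwise $Z=\Spec k[\theta]$ is an odd tangent vector. Then $\NN/\NN^2$ surjects onto $k\theta$, and we use the second surjection above.

Therefore the morphism $X\to G(a|b,H^0(E_n)^\vee)$ given by the subbundle $E_n^\vee$ is nonconstant on every such $Z$.
It is proper and separates points and tangent vectors, so it is a closed embedding.
A $\Pi$-symmetry of $E_n$ induces one on $H^0(E_n)^\vee$, which preserves $E_n^\vee$. In this case the morphism factors through the $\Pi$-grassmannian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit-thm}]
(i) The $\Pi$-symmetric $1|1$-bundles are classified by $H^1(X,\OO_X^*)$, where $\OO_X^*$ is the sheaf of all units, homogeneous or not.
For odd $\a,\a'$ one has $(1+\a)(1+\a')=(1+\a\a')(1+\a+\a')$. So there is a central extension
$$1\to 1+\NN^+\to\OO_X^*\to\OO_{X_0}^*\times\OO_X^-\to 1,$$
in which $f(1+\a)$, for $f$ even, maps to $(f \bmod\NN,\a)$.
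Lift cocycles representing $L$ and $\a$ to $g_{ij}=f_{ij}(1+\a_{ij})$. Then
$$g_{ij}g_{jl}g_{il}^{-1}=f_{ij}f_{jl}f_{il}^{-1}(1+\a_{ij}\a_{jl}).$$
Thus $(L,\a)$ comes from a $\Pi$-symmetric $1|1$-bundle exactly when $o(L)+\a^2=0$. Such a bundle restricts to $L\oplus\Pi L$ on $X_0$.

If $X\sub\P^n_\Pi$, the dual tautological bundle gives a pair $(L,\a)$ with $L$ ample, and $o(L)=(\sqrt{-1}\,\a)^2$.
Conversely, if $o(L)=\a^2$, then each pair $(L^n,\sqrt{-n}\,\a)$ comes from a $\Pi$-symmetric bundle $E_n$. These bundles form an ample sequence, and Lemma \ref{ample-lem} applies.

\noindent
(ii) We have $\wt{X}_0=X_0$. An even unit on $\pi^{-1}(U_i)$ is uniquely of the form $f(1+\theta_i\b)$, where $f$ is an even unit on $U_i$ and $\b$ is an odd section of $M^{-1}$.
Since $\b^2=0$, we have $1+\theta_j\b=(1+\a_{ij}\b)(1+\theta_i\b)$. So the pair $(f\bmod \NN,\b)$ does not depend on $i$, and we get an exact sequence
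$$1\to 1+\NN^+\to(\OO^+_{\wt{X}})^*\to\OO_{X_0}^*\times (M^{-1})^-\to 1.$$
The coboundary of the cochain $1+\theta_i\b_{ij}$, for a cocycle $(\b_{ij})$, is $1+\a_{ij}\b_{jl}$. Hence the connecting map sends $(L,\b)$ to $o(L)+\a\b$.
So $L$ extends to $\wt{X}$ exactly when $o(L)\in\a\cdot H^1(X,M^{-1})^-$.
Finally, $\wt{X}$ is projective exactly when some ample $L$ extends to a line bundle $\wt{L}$, by Lemma \ref{ample-lem} for the sequence $\wt{L}^n$.

\noindent
(iii) If $X\sub G(1|1,m|n)$, then the pullback of the flag space $F(1|0,1|1,m|n)$ is an $\A^{0|1}$-fibration with projective total space (see \cite[Prop.\ 5.1]{P}).
Conversely, let $\wt{L}$ be as above. The bundles $E_n=\pi_*\wt{L}^n$ have rank $1|1$, and $E_n|_{X_0}\simeq L^n\ot(\OO\oplus\Pi M^{-1})|_{X_0}$. So they form an ample sequence.
\end{proof}

If $\dim H^1(X,\OO)^-\le1$, then every product $\a\b$ of untwisted classes is a square. Thus Theorem \ref{crit-thm} contains \cite[Thm.\ 4.2(ii)]{P}.

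\subsection{Examples}

\begin{cor}\label{product-cor}
A product of two $\Pi$-projective superschemes has an $\A^{0|1}$-torsor with projective total space, and so it is $1|1$-embeddable. A product of three is $\Pi_2$-embeddable.
\end{cor}

\begin{proof}
If $o(L_i)=\a_i^2$, then $o(L_1\boxtimes L_2)=(\a_1+\sqrt{-1}\,\a_2)(\a_1-\sqrt{-1}\,\a_2)$, which proves the first assertion.
The proof of Theorem \ref{crit-thm} gives an ample sequence $E_n$ of rank $1|1$ on the product of the first two factors, and a $\Pi$-symmetric ample sequence $E'_n$ of rank $1|1$ on the third.
Apply Lemma \ref{ample-lem} to $E_n\boxtimes E'_n$.
\end{proof}

\begin{remark}\label{correction-rem}
The product $\P^2_\Pi\times\P^2_\Pi$ is not $\Pi$-projective, by \cite{J} or by Theorem \ref{prod-thm} below. So a torsor with projective total space does not imply $\Pi$-projectivity.
Corollary \ref{product-cor} also contradicts \cite[Prop.\ 5.12]{P}. The gap is in \cite[Lem.\ 5.13]{P}, which identifies the total spaces of all the torsors with classes $\a_1+\lambda\a_2$, $\lambda\ne0$.
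The total space does depend on $\lambda$, and it is projective for $\lambda=\sqrt{-1}$.
The consequence \cite[Cor.\ 5.15]{P} remains true, by part (iii) of the next proposition.
\end{remark}

Let $S$ be a smooth connected projective surface and $V$ a rank $2$ bundle on $S$ with $\bigwedge^2V\simeq\om_S$.
Let $X(S,V,e)$ be the CY supervariety of \cite[Ex.\ 5.5]{P}. It has $\OO^-=V$, and $\OO^+$ is the extension of $\OO_S$ by $\bigwedge^2V$ with the class $e$.

\begin{prop}\label{ex-prop}
(i) $X(S,V,e)$ is $\Pi$-projective if and only if it is projective or $H^1(S,V)\neq0$.

\noindent
(ii) For $c,d,c',d'\ge1$, the supergrassmannian $G(c|d,c+c'|d+d')$ is $1|1$-embeddable if and only if $c=d=1$ or $c'=d'=1$.

\noindent
(iii) $G(1|1,2|2)\times G(1|1,2|2)$ is not $1|1$-embeddable.
\end{prop}

\begin{proof}
(i) By Serre duality, $\a\mapsto\a^2$ is a nondegenerate quadratic form on $H^1(S,V)$ with values in $H^2(S,\om_S)=k$. It takes every value unless $H^1(S,V)=0$.

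\noindent
(ii) On a supergrassmannian, $\NN/\NN^2=F_1\oplus F_2$ with $F_1=S_1\ot Q_2^\vee$ and $F_2=S_2\ot Q_1^\vee$.
Here $S_i$ and $Q_i$ are the tautological bundles on the two factors of the bosonization.
For $Z=G(1|1,2|2)$ this gives $\OO_Z^-=\OO(-1,-1)^{\oplus2}$, and $Z$ is not projective (see \cite[Ch.\ 4, \S3]{Manin}). So $o(L)\ne0$ for every ample $L$ on $Z_0$.

The ``if'' part follows from duality. In the other cases, up to a change of parity, the supergrassmannian contains $X=G(2|1,3|3)$ or $X=G(2|1,4|2)$.
Suppose that $o(L)=\a\b$ on $X$, as in Theorem \ref{crit-thm}, and restrict this equation to $Z\sub X$.
On $Z$ only the product $F_1\ot F_2$ is nonzero. Hence there is a line bundle $M$ on $X_0$ such that $H^1(M\ot F_1)$ and $H^1(M^{-1}\ot F_2)$ are both nonzero.

In the first case this is impossible, since $F_2$ is a line bundle on $\P^2\times\P^2$.
In the second case $X_0=G(2,4)\times\P^1$. By Bott's theorem, the bundles $S_1(l)$ and $Q_1^\vee(l)$ on $G(2,4)$ have no $H^1$, and they have sections only for $l\ge1$.
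So $M$ and $M^{-1}$ would both have positive degree on $G(2,4)$, which is absurd.

\noindent
(iii) Suppose that $o(L)=\a\b$ on $Z\times Z$, and write $M=M_1\boxtimes M_2$ on $Z_0\times Z_0$.
The restrictions of $\a$ to $Z\times pt$ and $pt\times Z$ are nonzero, so $H^1(Z_0,M_i(-1,-1))\neq0$ for $i=1,2$.
Hence the two degrees of each $M_i$ have opposite signs, and neither $M_i$ nor $M_i(-1,-1)$ has sections.
The K\"unneth formula gives $H^1(M\ot\NN/\NN^2)=0$, so these restrictions of $\a$ vanish. This is a contradiction.
\end{proof}

\section{Atiyah classes and trace identities}

\subsection{Projective spaces over matrix superalgebras}

We consider associative superalgebras $\g\sub\End(W)$ of two kinds, and for each of them a supervariety $\P^N(\g)$, where $N\ge1$.
\begin{itemize}
\item $W=k^{c|d}$ with $c,d\ge1$, and $\g=\End(W)$. We set $\P^N(\g)=G(c|d,W^{N+1})$.
\item $W=k^{c|c}$ has a $\Pi$-symmetry, and $\g$ consists of the operators supercommuting with it. Then $\g=\operatorname{Mat}_c(k)\ot k[\gamma]$, with $\gamma$ odd and $\gamma^2=1$. We set $\P^N(\g)=G\Pi(c|c,W^{N+1})$.
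\end{itemize}
In both cases $\ell\mapsto\ell\ot W$ embeds the ordinary space $\P^N$ into $\P^N(\g)$. In this section we fix
$$X=\prod_{s=1}^r\P^{N_s}(\g_s)\ \supset\ Y=\prod_{s=1}^r\P^{N_s}.$$

Let $E$ be a vector bundle of rank $a|b$ on $X$. Then $E|_Y=A\oplus\Pi B$, where $A$ and $B$ are ordinary bundles of ranks $a$ and $b$. Set
$$H=\bigoplus_q H^q(Y,\Om^q_Y),\qquad R=\bigoplus_q H^q(Y,\Om^q_Y\ot\mathcal{E}nd(A\oplus B)).$$
We multiply \v{C}ech cochains by the rule $(\phi\psi)_{i_0\ldots i_{q+q'}}=\phi_{i_0\ldots i_q}\wedge\psi_{i_q\ldots i_{q+q'}}$.
Then $H=k[h_1,\ldots,h_r]/(h_s^{N_s+1})$, where $h_s$ is the class of the cocycle $d\log(y_j/y_i)$ and $y_i$ are homogeneous coordinates on $\P^{N_s}$.

The ring $R$ is an $H$-algebra. It has a multigrading coming from the decomposition of $\Om^q_Y$. It also has a parity, for which block-diagonal endomorphisms of $A\oplus B$ are even and off-diagonal ones are odd.
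Square brackets denote supercommutators.

The traces of the two diagonal blocks give $H$-linear maps $\tr_A,\tr_B:R\to H$, and we put $\Tr=\tr_A+\tr_B$.
They send a multihomogeneous element to a scalar multiple of the monomial in the $h_s$ of the same multidegree. We have
\begin{equation}\label{cyclic-eq}
\tr_A(\phi\psi)=\tr_A(\psi\phi)\ \text{ for even }\phi,\psi,\qquad \tr_A(\phi\psi)=\tr_B(\psi\phi)\ \text{ for odd }\phi,\psi,
\end{equation}
and the same with $A$ and $B$ interchanged. In particular, $\Tr(\phi\psi)=\Tr(\psi\phi)$.

\begin{prop}\label{rho-prop}
There are parity-preserving linear maps $\rho:\g_s\to R$, with values in the multidegree of $h_s$, which have the following properties.

\noindent
(i) $[\rho(u),\rho(v)]=h_s\rho([u,v])$ for $u,v\in\g_s$, and $[\rho(\g_s),\rho(\g_{s'})]=0$ for $s\ne s'$.

\noindent
(ii) If $p$ is a $\Pi$-symmetry of $E$, viewed as an odd element of $R$ of degree $0$, then $[p,\rho(u)]=0$ for all $u$.

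\noindent
(iii) Suppose that $E$ is the pullback of the tautological subbundle under an embedding of $X$ into a supergrassmannian. Then for each $s$ there are positive rational numbers $\nu_+,\nu_-$ such that
$$\Tr\rho(u)=\bigl(\nu_+\tr(u|W^+)+\nu_-\tr(u|W^-)\bigr)h_s\quad\text{for } u\in\g_s^+.$$
\end{prop}

\begin{proof}
First let $r=1$. As usual, we extend scalars to an auxiliary Grassmann algebra and compute with even vector fields and even $u,v$. The assertions for odd elements then follow by the sign rule.

The subvariety $Y$ is covered by affine charts $U_i\sub X$, $0\le i\le N$. A point of $U_i$ is the image of a map $(w_0,\ldots,w_N):W\to W^{N+1}$ with $w_l\in\g$ and $w_i=1$.
Thus $U_i$ is the affine superspace $\g^N$, and the coordinates on $U_j$ are $w'_l=w_lw_j^{-1}$.
A tangent vector $\xi=(\xi_l)$ on $U_i$ has components $(\xi_l-w_lw_j^{-1}\xi_j)w_j^{-1}$ on $U_j$.
Along $Y$ the $w_l=y_l/y_i$ are scalars, so $T_X|_Y=T_Y\ot\g$.

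Let $D^i$ be the flat connection on the tangent bundle of the affine superspace $U_i$. Differentiating the transition map once more, we find
\begin{equation}\label{Gamma-eq}
\Gamma_{ij}(\xi,\eta):=D^j_\xi\eta-D^i_\xi\eta=-\xi\cdot w_j^{-1}\eta_j-\eta\cdot w_j^{-1}\xi_j,
\end{equation}
where the dot is componentwise right multiplication in the coordinates on $U_i$.

Choose connections $\nabla^i$ on $E|_{U_i}$, and let $\om_{ij}=\nabla^j-\nabla^i$ be the Atiyah cocycle.
For $\xi\in T_Y$ put $\om^u_{ij}(\xi)=\om_{ij}(\xi\ot u)$. We define $\rho(u)$ as the class of $\om^u$. It does not depend on the connections.

\noindent
(i) This is a component of the Bianchi identity of \cite{K}, which we check directly. The formula
$\chi_{ij}(\xi,\eta)=[\nabla^i_\xi,\om_{ij}(\eta)]-\om_{ij}(D^i_\xi\eta)$
defines a $1$-cochain with values in $\Om_X^{\ot2}\ot\mathcal{E}nd(E)$. Its coboundary is
$$(\chi_{jl}-\chi_{il}+\chi_{ij})(\xi,\eta)=[\om_{ij}(\xi),\om_{jl}(\eta)]-\om_{jl}(\Gamma_{ij}(\xi,\eta)).$$
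Restrict to $Y$ and substitute $\xi\ot u$ and $\eta\ot v$. With $h_{ij}=d\log(y_j/y_i)$, formula \eqref{Gamma-eq} turns the right side into
$$[\om^u_{ij}(\xi),\om^v_{jl}(\eta)]+h_{ij}(\eta)\,\om^{uv}_{jl}(\xi)+h_{ij}(\xi)\,\om^{vu}_{jl}(\eta).$$
Antisymmetrizing in $\xi$ and $\eta$, we see that
$$\om^u_{ij}\wedge\om^v_{jl}+\om^v_{jl}\wedge\om^u_{ij}-h_{ij}\wedge\om^{uv-vu}_{jl}$$
is a coboundary. The middle term is cohomologous to $-\om^v_{ij}\wedge\om^u_{jl}$, the difference being the coboundary of $-\om^v_{ij}\wedge\om^u_{ij}$. This proves (i) for $r=1$.

For general $r$ we use products of charts. Then $\Gamma(\xi,\eta)$ is given by \eqref{Gamma-eq} if $\xi$ and $\eta$ are tangent to the same factor, and it vanishes if they are tangent to different factors. The same computation applies.

\noindent
(ii) Replacing $\nabla^i$ by $\frac12(\nabla^i+p\nabla^ip^{-1})$, we can assume that the connections commute with $p$.

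\noindent
(iii) For $u\in\g_s^+$ the vector $\xi\ot u$ is tangent to the $s$-th factor of $X_0$.
So $\Tr\rho(u)$ is obtained by applying the construction of $\rho$ to the determinant of $E|_{X_0}$, with the parity forgotten.
The inverse of this determinant is ample. The $s$-th factor of $X_0$ is a product of two Grassmannians or a single Grassmannian.
On it the determinant is therefore a product of positive powers of the determinants of the tautological subbundles.
For the tautological subbundle of $\P^{N_s}(\g_s)$, the standard frames give $\om_{ij}=w_j^{-1}dw_j$, and so $\rho(u)=h_su$. Taking traces gives the formula.
\end{proof}

\subsection{Identities imposed by the rank}

Part (i) of the next lemma is the fundamental trace identity for matrices (see \cite{Pr}), transferred to cohomology.

\begin{lemma}\label{rank-lem}
Let $\phi_1,\ldots,\phi_n,\psi_1,\ldots,\psi_n$ be even elements of $R$.

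\noindent
(i) If $n>a$, then
$$\langle\phi_1,\ldots,\phi_n\rangle:=\sum_{\sigma\in S_n}\sgn(\sigma)\prod_{\text{cycles }(i_1\ldots i_l)\text{ of }\sigma}\tr_A(\phi_{i_1}\cdots\phi_{i_l})=0.$$

\noindent
(ii) If $n>a^2$, then $\det(\tr_A(\phi_i\psi_j))=0$.
\end{lemma}

\begin{proof}
For a bundle $F$ on $Y$ put $H(F)=\bigoplus_qH^q(Y,\Om^q_Y\ot F)$. The products $H(F)\ot H(F')\to H(F\ot F')$ are associative and functorial.
They commute with the flip without any sign, since the signs from the \v{C}ech degree and from the degree of forms cancel.
So the two expressions are the images of the products of the $A$-blocks under the maps $\mathcal{E}nd(A)^{\ot n}\to\OO_Y$ and $\mathcal{E}nd(A)^{\ot 2n}\to\OO_Y$ given by the same formulas.
These maps are zero, because $\bigwedge^nA=0$ in (i) and $\bigwedge^n\mathcal{E}nd(A)=0$ in (ii).
\end{proof}

\section{Products of $\Pi$-projective spaces}

\begin{theorem}\label{prod-thm}
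Let $X=\P^{n_1}_\Pi\times\ldots\times\P^{n_r}_\Pi$, where $r\ge1$ and all $n_s\ge2$.

\noindent
(i) $X$ is $a|b$-embeddable if and only if $r\le2\min(a,b)$.

\noindent
(ii) $X$ is $\Pi_a$-embeddable if and only if $2r\le3a$.
\end{theorem}

The restriction $n_s\ge2$ is needed because $\P^1_\Pi$ is projective.
The lower bounds come from the following lemma, which holds in the general setting of the previous section.
On $\P^2$ a product of three classes of positive degree vanishes, so the proof may use each $x_i$ only twice.

\begin{lemma}\label{Cliff-lem}
Let $x_1,\ldots,x_n\in R$ be odd, multihomogeneous and pairwise anticommuting, and assume that $\prod_i\tr_A(x_i^2)\ne0$. Then $n\le2\min(a,b)$.
If moreover an odd element $p\in R$ of degree $0$, with $p^2=1$, anticommutes with all the $x_i$, then $2n\le3a$.
\end{lemma}

\begin{proof}
Put $\tau=\tr_A$, $z_i=x_i^2$ and $z_I=\prod_{i\in I}z_i$. The $z_i$ commute with all the $x_j$.
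By \eqref{cyclic-eq} the hypothesis is symmetric in $A$ and $B$, so it is enough to bound $a$.
When $p$ is given, put $y_i=px_i$. These elements are even, they anticommute pairwise, and $y_i^2=-z_i$.

For the first assertion, a {\it word} will mean a monomial of even length in the letters $x_i$. For the second, it will mean any monomial in the letters $y_i$. In both cases words are even elements of $R$.

\noindent
{\bf Step 1}. {\it If a word $w$ contains the $i$-th letter exactly twice and the $j$-th letter exactly once, then $\tau(w)=0$.}

By \eqref{cyclic-eq}, it suffices to write $\pm w$ as a product of two anticommuting even elements.
Suppose that $w$ has even length. Then $w=\pm z_ix_jw'$, where $w'$ has odd length and contains neither $x_i$ nor $x_j$. The factors $x_ix_j$ and $x_iw'$ anticommute, as required.
The same works for the letters $y$. If $w$ has odd length, then $w=\pm z_iw'$, where $w'$ has odd length and does not contain $y_i$. In this case take $y_i$ and $y_iw'$.

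\noindent
{\bf Step 2}. Choose a partition $\{1,\ldots,n\}=I_1\sqcup I_2\sqcup\ldots$ as follows.
The set $I_t$ is maximal under inclusion among the nonempty subsets $I$ of the complement of $I_1\cup\ldots\cup I_{t-1}$ such that $\tau(z_I)\ne0$.
This is possible since all $\tau(z_i)\neq0$.
The product $\prod_t\tau(z_{I_t})$ is a nonzero scalar times the same monomial in the $h_s$ as $\prod_i\tau(z_i)$. So it is nonzero.

Call a list of nonempty words $\phi_1,\ldots,\phi_m$ {\it admissible for $I$} if
\begin{enumerate}
\item their product contains each letter indexed by $I$ exactly twice, and no other letters;
\item $\phi_1$ contains some letter twice;
\item every proper subproduct involving $\phi_1$ contains some letter exactly once;
\item the sum of $\phi_1\phi_{\sigma(2)}\cdots\phi_{\sigma(m)}$ over all permutations $\sigma$ of $\{2,\ldots,m\}$ is $\lambda z_I$ with $\lambda\in k^*$.
\end{enumerate}
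{\it We claim that if each $I_t$ has an admissible list of length $m_t$, then $a\ge\sum_tm_t$.}

Form the bracket of Lemma \ref{rank-lem}(i) from the words of all these lists, and consider a nonzero term.
Look at the cycle through the first word of the first list. By (2) and Step 1, the product along this cycle contains no letter exactly once.
By (3) the cycle contains the whole first list, and so the product is $\pm z_I$ with $I\supset I_1$. By maximality $I=I_1$, and the cycle consists exactly of the first list.
The other cycles involve only letters outside $I_1$, so the argument can be repeated for $I_2$, and so on.
By (4) the bracket is a nonzero scalar multiple of $\prod_t\tau(z_{I_t})$. The claim now follows from Lemma \ref{rank-lem}(i).

\noindent
{\bf Step 3}. For the first assertion, put $m=\lceil|I|/2\rceil$. Split $I$ into a set $K$ with one or two elements and $m-1$ pairs.
Let $\phi_2,\ldots,\phi_m$ be the words $x_ix_j$ given by the pairs, and let $\phi_1=z_K\phi_2\cdots\phi_m$.
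These words commute, so the list is admissible, with $\lambda=\pm(m-1)!$. Hence $a\ge n/2$.

\noindent
{\bf Step 4}. For the second assertion we need admissible lists of length at least $2|I|/3$. If $|I|=1$, take $\phi_1=\pm z_I$.
Otherwise let $m$ be the largest even number not exceeding $|I|$, so that $m\ge2|I|/3$. Relabel so that $I=K\sqcup\{2,\ldots,m\}$, where $K$ is nonempty, and take
$$\phi_1=\pm z_Ky_2,\qquad \phi_l=y_ly_{l+1}\ \ (2\le l<m),\qquad \phi_m=y_m.$$
Conditions (1)--(3) are clear. Among $\phi_2,\ldots,\phi_m$, consecutive words anticommute and all other pairs commute.
Therefore $\pm\lambda$ is the sum of $(-1)^{\operatorname{des}(\sigma)}$ over $\sigma\in S_{m-1}$, where $\operatorname{des}$ is the number of descents.
Euler's generating function for descents (see \cite[Sec.\ 1.4]{St}) gives
$$\sum_{l\ge1}\frac{t^l}{l!}\sum_{\sigma\in S_l}(-1)^{\operatorname{des}(\sigma)}=\tanh t.$$
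All the Taylor coefficients of $\tanh t$ in odd degrees are nonzero. Since $m-1$ is odd, we get $\lambda\ne0$. Hence $a\ge2n/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod-thm}]
Taking direct sums of subspaces shows that the ranks add under products, for both kinds of embeddability.
Group the factors of $X$ in pairs. By Corollary \ref{product-cor}, $X$ is $a|a$-embeddable for $a=\lceil r/2\rceil$.
Grouping them in triples, with at most two single factors left over, shows that $X$ is $\Pi_a$-embeddable for $a=\lceil2r/3\rceil$.
Together with \eqref{elem-eq}, this proves that the conditions are sufficient.

Conversely, let $E$ be the pullback of the tautological subbundle under an embedding.
We have $\P^{n_s}_\Pi=\P^{n_s}(\g_s)$ with $\g_s=k[\gamma_s]$. Put $x_s=\rho(\gamma_s)$.
By Proposition \ref{rho-prop}(i), these elements anticommute pairwise and $x_s^2=h_s\rho(1_s)$.
By \eqref{cyclic-eq} and Proposition \ref{rho-prop}(iii), $\tr_A(x_s^2)=\frac12\Tr(x_s^2)$ is a positive multiple of $h_s^2$.
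Since $h_1^2\cdots h_r^2\ne0$, Lemma \ref{Cliff-lem} gives (i).
For an embedding into a $\Pi$-grassmannian, $E$ has a $\Pi$-symmetry, which anticommutes with the $x_s$ by Proposition \ref{rho-prop}(ii). This gives (ii).
\end{proof}

\section{The hierarchy}

\subsection{Embeddings of supergrassmannians and $\Pi$-grassmannians}

\begin{theorem}\label{hier-thm}
(i) Let $c\ge d\ge1$, $m\ge3c(c+d)^2$ and $n\ge3d(c+d)^2$. Then $G(c|d,m|n)$ is $a|b$-embeddable if and only if $\max(a,b)\ge c$ and $\min(a,b)\ge d$.
It is $\Pi_a$-embeddable if and only if $a\ge c+d$.

\noindent
(ii) Let $c\ge1$ and $n\ge c^4+2c$. Then $G\Pi(c|c,n|n)$ is $a|b$-embeddable if and only if $\min(a,b)\ge c$. It is $\Pi_a$-embeddable if and only if $a\ge c$.
\end{theorem}

\begin{cor}\label{hier-cor}
Every inclusion among the classes of $a|b$-embeddable and $\Pi_a$-embeddable superschemes follows from \eqref{elem-eq} and the projectivity of the spaces $G(a|0,m|n)$.
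In particular, the classes of $a|b$-embeddable superschemes with $a\ge b\ge1$, the classes of $\Pi_a$-embeddable superschemes with $a\ge1$, and the class of projective superschemes are pairwise distinct.
\end{cor}

\begin{proof}
Projective superschemes belong to every class of nonzero rank. Each of the other classes contains one of the spaces in Theorem \ref{hier-thm}, and that space belongs only to the classes given by \eqref{elem-eq}.
\end{proof}

In Theorem \ref{hier-thm} the conditions are sufficient by \eqref{elem-eq}. To prove that they are necessary, we may pass to a subvariety $X=\P^N(\g)$, where $N=3(c+d)^2-1$ in (i) and $N=c^3+1$ in (ii).
Let $E$ be the pullback of the tautological subbundle under an embedding of $X$. Now $H=k[h]/(h^{N+1})$, and Lemma \ref{rank-lem}(ii) takes the following form.

\begin{lemma}\label{Gram-lem}
Suppose that the pairing $\tr_A(\phi\psi)\in kh^{q+q'}$ between the even elements of $R$ of degrees $q$ and $q'$ has rank at least $e^2-1$, where $e\ge2$.
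If $(q+q')((e-1)^2+1)\le N$, then $a\ge e$.
\end{lemma}

\begin{proof}
Put $l=(e-1)^2+1$, so that $l\le e^2-1$. Choose $\phi_1,\ldots,\phi_l$ and $\psi_1,\ldots,\psi_l$ with $\tr_A(\phi_i\psi_j)=\delta_{ij}h^{q+q'}$.
The determinant is $h^{l(q+q')}\ne0$, so $a^2\ge l$.
\end{proof}

\subsection{The case of $G(c|d,m|n)$}

\begin{proof}[Proof of Theorem \ref{hier-thm}(i)]
Here $\g=\End(W)$ with $W=k^{c|d}$, and $\tr$ denotes the ordinary trace on $W$. Note that $N\ge4d$ and $N\ge3((c+d-1)^2+1)$.

For $x,y\in\g^-$, the operator $xy+yx$ has trace $\tr(xy)$ on each of $W^+$ and $W^-$. So Proposition \ref{rho-prop} gives
\begin{equation}\label{odd-form-eq}
\Tr(\rho(x)\rho(y))=\tfrac12h\Tr\rho(xy+yx)=\nu\tr(xy)h^2,\qquad \nu=\tfrac12(\nu_++\nu_-)>0.
\end{equation}
Let $\Phi\sub R$ be the span of the elements $\phi(x,y)=\rho(x)\rho(y)-\rho(y)\rho(x)$ with $x,y\in\g^-$. For $u\in\g^+$ we have $[\rho(u),\Phi]\sub h\Phi$, and
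\begin{equation}\label{even-form-eq}
\Tr(\rho(u)\phi(x,y))=\Tr([\rho(u),\rho(x)]\rho(y))=\nu\tr([u,x]y)h^3.
\end{equation}
The form $\tr(xy)$ is nondegenerate on $\g^-$, and only the scalars in $\g^+$ commute with $\g^-$. Hence
\begin{equation}\label{kernel-eq}
\Tr(\rho(u)\Phi)=0\ \text{ only if $u$ is a scalar.}
\end{equation}

\noindent
{\bf Step 1}: $\min(a,b)\ge d$. For $1\le i\le d$, let $e_i$ and $f_i$ be the two odd matrix units joining the $i$-th basis vectors of $W^+$ and $W^-$.
The $2d$ operators $e_i\pm f_i$ anticommute pairwise, and therefore so do their images under $\rho$.
By \eqref{odd-form-eq}, $\tr_A(\rho(e_i\pm f_i)^2)=\pm\nu h^2$. Since $h^{4d}\ne0$, Lemma \ref{Cliff-lem} applies.

\noindent
{\bf Step 2}: $\max(a,b)\ge c$. By Step 1 we may assume that $c\ge2$. Consider $\fsl_c=\fsl(W^+)\sub\g^+$. Put
$$\mathfrak{k}_A=\{u\in\fsl_c \mid \tr_A(\rho(u)\Phi)=0\},$$
and define $\mathfrak{k}_B$ in the same way. For $u\in\mathfrak{k}_A$, $v\in\fsl_c$ and $\phi\in\Phi$ we have
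$$h\tr_A(\rho([v,u])\phi)=-\tr_A(\rho(u)[\rho(v),\phi])=0.$$
Since $h^4\ne0$, it follows that $\mathfrak{k}_A$ is an ideal, and likewise $\mathfrak{k}_B$. By \eqref{kernel-eq}, $\mathfrak{k}_A\cap\mathfrak{k}_B=0$.
As $\fsl_c$ is simple, one of the two ideals is zero. Lemma \ref{Gram-lem}, applied to $A$ or to $B$ with $q+q'=3$ and $e=c$, gives $\max(a,b)\ge c$.

\noindent
{\bf Step 3}: $a\ge c+d$ if $E$ has a $\Pi$-symmetry $p$. By \eqref{cyclic-eq}, $\tr_A=\frac12\Tr$ on even elements that commute with $p$.
Consider the pairing $\tr_A(\phi\psi)$ between the even elements
$$\rho(u)+p\rho(x)\ \ (u\in\g^+,\ x\in\g^-)\qquad\text{and}\qquad \phi+h\rho(y)p\ \ (\phi\in\Phi,\ y\in\g^-),$$
which have degrees $1$ and $2$. Its $(u,\phi)$-block has rank at least $c^2+d^2-1$, by \eqref{kernel-eq}.
Its $(x,y)$-block is $\frac12\nu\tr(xy)h^3$ by \eqref{odd-form-eq}, so it has rank $2cd$.

We claim that the $(u,y)$-block is zero. Let $\epsilon\in\g^+$ be the projector onto $W^+$. We may assume that $[\epsilon,y]=\pm y$.
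Since $\rho(\epsilon)$ commutes with $\rho(u)$ and $p$, we get
$$0=\tr_A[\rho(\epsilon),\rho(u)\rho(y)p]=\pm h\tr_A(\rho(u)\rho(y)p),$$
which is the claim. So the pairing has rank at least $(c+d)^2-1$, and Lemma \ref{Gram-lem} gives $a\ge c+d$.
\end{proof}

\subsection{The case of $G\Pi(c|c,n|n)$}

\begin{proof}[Proof of Theorem \ref{hier-thm}(ii)]
By symmetry and by \eqref{elem-eq}, it is enough to show that $a\ge c$ for any embedding into $G(a|b,m'|n')$.
Here $\g=\operatorname{Mat}_c(k)\ot k[\gamma]$, and $\tr$ denotes the trace on $\operatorname{Mat}_c(k)$.

Put $g=\rho(\gamma)$ and $t=\rho(1)$. Then $g^2=ht$, and $t$ commutes with $\rho(\g)$. By \eqref{cyclic-eq},
$$h\tr_A(t^l)=\tr_A(g\cdot gt^{l-1})=\tr_B(gt^{l-1}\cdot g)=h\tr_B(t^l).$$
So $\tr_A(t^l)=\tr_B(t^l)$ for $1\le l<N$. In particular, $\tr_A(t)=\frac12\Tr(t)\ne0$ by Proposition \ref{rho-prop}(iii), and so $a\ge1$.

Suppose that $a<c$, so that $c\ge2$. Apply Lemma \ref{rank-lem}(i) to $a+1$ copies of $t$.
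Since $\tr_A(t)^{a+1}\ne0$, there is an $l$ with $2\le l\le a+1\le c$ and $\tr_A(t^l)\ne0$.

By Proposition \ref{rho-prop}(i) and \eqref{cyclic-eq}, the forms
$$w\mapsto\tr_B(\rho(w)t^{l-1}),\qquad \kappa(u,v)=\tr_B(\rho(u\gamma)\rho(v\gamma)t^{l-1})$$
on $\operatorname{Mat}_c(k)$ are invariant under the adjoint action. Here we cancel a factor $h$, which is allowed since $l+2\le N$.
So the first form equals $\frac1c\tr(w)\tr_B(t^l)$, and the restriction of $\kappa$ to $\fsl_c$ is proportional to $\tr(uv)$. Furthermore,
$$\kappa(u,v)+\kappa(v,u)=h\tr_B(\rho(uv+vu)t^{l-1})=\tfrac2c\tr(uv)\,h\tr_B(t^l).$$
Hence $\kappa$ is nondegenerate on $\fsl_c$.

The elements $g\rho(u\gamma)$ and $\rho(v\gamma)gt^{l-2}$ are even, of degrees $2$ and $l$, and
$$\tr_A\bigl(g\rho(u\gamma)\cdot\rho(v\gamma)gt^{l-2}\bigr)=\tr_B\bigl(\rho(u\gamma)\rho(v\gamma)g^2t^{l-2}\bigr)=h\,\kappa(u,v).$$
This pairing has rank at least $c^2-1$, and $(l+2)((c-1)^2+1)\le c^3-2c+4\le N$. Lemma \ref{Gram-lem} gives $a\ge c$, which is a contradiction.
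\end{proof}

\begin{thebibliography}{99}

\bibitem{BHRP} U.~Bruzzo, D.~Hern\'andez Ruip\'erez, A.~Polishchuk, {\it Notes on fundamental algebraic supergeometry. Hilbert and Picard superschemes}, arXiv:2008.00700.

\bibitem{CNR} S.~L.~Cacciatori, S.~Noja, R.~Re, {\it Non projected Calabi--Yau supermanifolds over $\P^2$}, arXiv:1706.01354.

\bibitem{J} E.~Jankowski, {\it Invertible sheaves and $\Pi$-invertible sheaves on the isomeric supergrassmannian and its toric subvarieties}, arXiv:2506.22386.

\bibitem{K} M.~Kapranov, {\it Rozansky--Witten invariants via Atiyah classes}, Compositio Math. 115 (1999), 71--113.

\bibitem{LPW} C.~LeBrun, Y.-S.~Poon, R.~O.~Wells, {\it Projective embeddings of complex supermanifolds}, Comm. Math. Phys. 126 (1990), 433--452.

\bibitem{Manin} Yu.~I.~Manin, {\it Gauge field theory and complex geometry}, Springer, 1988.

\bibitem{PS} I.~B.~Penkov, I.~A.~Skornyakov, {\it Projectivity and $D$-affinity of flag supermanifolds}, Russian Math. Surveys 40 (1985).

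\bibitem{P} A.~Polishchuk, {\it $\A^{0|1}$-torsors, quotients by free $\A^{0|1}$-actions, and embeddings into $\Pi$-projective spaces and super-Grassmannians $G(1|1,n|n)$}, arXiv:2107.08327.

\bibitem{Pr} C.~Procesi, {\it The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

\bibitem{St} R.~P.~Stanley, {\it Enumerative combinatorics}, Vol.~1, 2nd ed., Cambridge University Press, 2012.

\bibitem{VMP} A.~A.~Voronov, Yu.~I.~Manin, I.~B.~Penkov, {\it Elements of supergeometry}, J. Soviet Math. 51 (1990), 2069--2083.

\end{thebibliography}

\end{document}
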